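\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bal}{\mathrm{bal}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Quasi-particles in the principal picture of $\widehat{\mathfrak{sl}}_n$]
{Quasi-particles in the principal picture of $\widehat{\mathfrak{sl}}_n$ and
Rogers-Ramanujan-type identities of arbitrary rank}
\begin{center}
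Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ko\v{z}i\'c and Primc constructed quasi-particle bases of standard
$\hsl_2$-modules in the principal picture. We construct such bases for
$\hsl_n$, for every $n$ and every level $k$ coprime to $n$, for two highest
weights: the vacuum weight and the balanced weight. The quasi-particles are
indexed by rational Dyck paths and satisfy explicit difference conditions. For
the balanced weight, the bases give a vertex-operator interpretation of the
identities of Huang, Lau and Ono. For the vacuum weight, the corresponding
identities were conjectured by Huang, Jiang and Oblomkov, and we prove them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $(q)_m=(1-q)\cdots(1-q^m)$. The Rogers-Ramanujan identities
\[
\sum_{m\geq0}\frac{q^{m^2+am}}{(q)_m}=\frac{1}{(q^{1+a},q^{4-a};q^5)_\infty},
\qquad a=0,1,
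\]
compute, up to the character of a Fock space, the principally specialized
characters of the level $3$ standard $\hsl_2$-modules. The product sides were
recognized as characters by J.~Lepowsky and S.~Milne \cite{LM}. The sum sides
were explained by the vertex-operator bases of Lepowsky and R.~L.~Wilson
\cite{LW}, whose linear independence at all levels was proved directly by
A.~Meurman and M.~Primc \cite{MP}. S.~Ko\v{z}i\'c and Primc
\cite[Theorem 6.2]{KP} adapted the quasi-particles of \cite{FS}, \cite{Ge} to
the principal picture. They obtained bases of all standard $\hsl_2$-modules
which are counted term by term by the Andrews-Gordon-Bressoud multisums.

For $\hsl_n$ with $n\geq3$, bases of Lepowsky-Wilson type are, as far as we
know, available only at small levels; see \cite{Mi} for level $2$ and \cite{Ts}
for $\hsl_3$ at level $3$. More is known about the $q$-series. S.~O.~Warnaar
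\cite{W} found Andrews-Gordon identities for $n=3$. Y.~Huang, R.~Jiang and
A.~Oblomkov \cite{HJO} attached a two-variable multisum to each coprime pair
$(n,k)$ and conjectured product formulas for it. One of these was proved by
Huang, K.~Lau and K.~Ono \cite{HLO}. Here we construct the bases counted by
these multisums.

Fix coprime $n,k\geq2$. A \emph{box} is a pair $(u,v)$ of positive integers,
and a partition $D$ is identified with the set of boxes $\{(u,v):v\leq D_u\}$.
We write $\prec$ for the lexicographic order on partitions, and
$c(E\setminus D)$ for the number of edge-connected components of
$E\setminus D$. For real $\alpha,\beta>0$ set
\begin{gather*}
d(u,v)=\alpha(u-1)+\beta(v-1),\qquad
U=\one_{[0,\alpha)}-\one_{[\beta,\alpha+\beta)},\\
Q(D,E)=\sum_{b\in D,\ b'\in E}U\big(d(b')-d(b)\big),
\end{gather*}
and define a symmetric matrix $A$ on nonempty partitions by
\[
A(D,D)=2Q(D,D),\qquad
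A(D,E)=Q(D,E)+Q(E,D)+c(E\setminus D)-1\quad(D\prec E).
\]
At level $k$ we take $(\alpha,\beta)=(n,k)$ and
\[
T=T_{n,k}=\{(u,v):nu+kv<nk\}.
\]
Partitions $D\subset T$ correspond to $(n,k)$-Dyck paths, and $Q$ is the
quadratic form of \cite{HJO}.

In Section \ref{s3} we attach a field $X_D(z)=\sum_jX_D(j)z^{-j}$ to each
partition $D$ with parts less than $n$. Let $B(i)$ be the generators of the
principal Heisenberg subalgebra. Given a function $n_\Lambda$ on partitions,
consider the vectors
\begin{equation}\tag{S}\label{S}
B(i_1)\cdots B(i_r)X_{D^1}(j_1)\cdots X_{D^s}(j_s)v_\Lambda,\qquad r,s\geq0,
\end{equation}
subject to
\begin{align}
&i_1\leq\dots\leq i_r\leq-1,\quad\text{none divisible by }n,\tag{S1}\label{S1}\\
&D^1\preceq\dots\preceq D^s,\quad\text{all nonempty and contained in }T,
\tag{S2}\label{S2}\\
&j_l\leq-n_\Lambda(D^l)-\sum_{l'>l}A(D^l,D^{l'})
\quad\text{if }l=s\text{ or }D^l\neq D^{l+1},\tag{S3}\label{S3}\\
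&j_l\leq j_{l+1}-A(D^l,D^l)\quad\text{if }D^l=D^{l+1}.\tag{S4}\label{S4}
\end{align}
Theorem \ref{main} states that they form a basis of $L(\Lambda)$ in two cases:
\begin{equation}\label{weights}
\begin{aligned}
&\Lambda=\Lambda_{\bal}=\sum_{i=0}^{n-1}
\Big(\Big\lfloor\tfrac{(i+1)k}{n}\Big\rfloor-\Big\lfloor\tfrac{ik}{n}\Big\rfloor\Big)\Lambda_i,
&&n_\Lambda(D)=Q(D,D);\\
&\Lambda=k\Lambda_0,&&n_\Lambda(D)=Q(D,D)+|D|.
\end{aligned}
\end{equation}
For $n=2$ the partitions are $(1^p)$, $p\leq\lfloor k/2\rfloor$, with
$Q((1^p),(1^p))=p$ and $A((1^p),(1^{p'}))=2\min\{p,p'\}$. We then recover the
bases of \cite{KP} for these two weights.

The quasi-particle factors in \eqref{S} are counted by the series
\begin{equation}\label{H}
H_T(t,q)=\sum_{m_D\geq0}
\frac{t^{\sum_D|D|m_D}\,q^{\frac12\sum_{D,E}A(D,E)m_Dm_E}}{\prod_D(q)_{m_D}},
\end{equation}
where $D,E$ run over the nonempty partitions in $T$. Let $\kappa=n+k$ and let
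$\|m\|$ be the distance from $m$ to $\kappa\Z$. The two bases correspond to
\begin{equation}\label{RR}
H_T(q^a,q)=\prod_{m\geq1,\ \kappa\nmid m}(1-q^m)^{1-\min\{n,\,k,\,\|n^{1-a}m\|\}},
\qquad a=0,1.
\end{equation}
For $(n,k)=(2,3)$ these are the Rogers-Ramanujan identities. After a
rearrangement of the sum, the case $a=0$ is the theorem of \cite{HLO}. The case
$a=1$ is the opposite extreme of \cite[Conjecture 1.8]{HJO}, and we prove it in
Section \ref{s7}.

\begin{ex}
For $\hsl_3$ at level $4$ the quasi-particles are
$(1)\prec(1,1)\prec(2)\prec(2,1)$, and
\[
A=\begin{pmatrix}2&2&1&2\\2&4&2&4\\1&2&2&3\\2&4&3&6\end{pmatrix}.
\]
The values of $n_\Lambda$ are $1,2,1,3$ for $\Lambda_{\bal}$ and $2,4,3,6$ for
$4\Lambda_0$.
\end{ex}

As in \cite{KP}, we first prove a theorem on Verma modules, pass to standard
modules by discarding the large quasi-particles, and obtain linear independence
from a character identity. The spanning argument is different. We do not
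straighten products of quasi-particles. We construct linear functionals, which
bound certain subquotients of the Verma module from below. We then show, by
varying the slope $\beta/\alpha$ and counting cells in a Quot scheme, that
these bounds add up to the whole Verma module.

The use of symmetric rational functions as functionals goes back to \cite{FS}.
Our functionals are degenerations of shuffle algebra elements with wheel
conditions \cite{FHHSY}, and their form is modelled on the Catalanimals of
\cite{BHMPS}. Sums with one variable for each Dyck path are also predicted by
the knots-quivers correspondence, as discussed in \cite{HJO}. Section \ref{s8}
describes the cases that we do not settle.

\section{The principal picture of $\hsl_n$ and highest weight modules}\label{s2}

Let $\omega=e^{2\pi i/n}$. For $i\in\Z/n\Z$ and $r\in\Z$, let $E_{i,i+r}$ be the
matrix unit placed in principal degree $r$. The Chevalley generators are
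$e_i=E_{i,i+1}$, $f_i=E_{i+1,i}$ and $h_i=E_{i,i}-E_{i+1,i+1}+c/n$. Set
\[
X_j(r)=\sum_i\omega^{ij}E_{i,i+r}\quad(j\in\Z/n\Z),\qquad B(r)=X_0(r).
\]
The elements $X_j(r)$ with $1\leq j<n$, the $B(r)$ with $n\nmid r$, and $c$
form a basis of $\hsl_n$. We have
\begin{equation}\label{comm}
[X_i(r),X_j(s)]=(\omega^{jr}-\omega^{is})X_{i+j}(r+s)
+r\omega^{jr}\delta_{r+s,0}\delta_{i+j,0}\,c
\end{equation}
and $X_j(0)=(1-\omega^{-j})^{-1}\sum_i\omega^{ij}h_i$. Let $\fs_-$ be the span
of the $B(r)$, $r<0$. The character of $U(\fs_-)$ is
$F=\prod_{n\nmid m}(1-q^m)^{-1}$.

For $\Lambda=\sum k_i\Lambda_i$ dominant of level $k$, put
$x_i=\sum_{j<i}(k_j+1)$. The principally specialized character is (see
\cite[Section 1]{W})
\begin{equation}\label{product}
\ch_qL(\Lambda)=F\cdot\frac{(q^\kappa;q^\kappa)_\infty^{n-1}}{(q)_\infty^{n-1}}
\prod_{0\leq i<j<n}(q^{x_j-x_i},q^{\kappa-x_j+x_i};q^\kappa)_\infty .
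\end{equation}
For $k\Lambda_0$ the $x_i$ are $n$ consecutive residues modulo $\kappa$. For
$\Lambda_{\bal}$ the same is true of the $nx_i=n\lfloor i\kappa/n\rfloor$. Among
$n$ consecutive residues, a difference $0<m<\kappa$ occurs
$n-\min\{n,k,\|m\|\}$ times. Hence \eqref{product} equals $F$ times the right
side of \eqref{RR}, with $a=0$ for $\Lambda_{\bal}$ and $a=1$ for $k\Lambda_0$.

Give $X_j(r)$, $1\leq j<n$, the \emph{charge} $j$, and give $B(r)$ and $c$ the
charge $0$. For a highest weight module $L$, let $L_{(p)}$ be spanned by the
monomials of total charge at most $p$ applied to $v_\Lambda$. For $n=2$ this is
the $\fs$-filtration of \cite{LW}. On the associated graded space $\gr L$ the
$X_j(r)$ define an action of the Lie algebra $\fa$ with basis $X_j(r)$,
$1\leq j<n$, $r\in\Z$, and bracket
\[
[X_i(r),X_j(s)]=(\omega^{jr}-\omega^{is})X_{i+j}(r+s),\qquad
X_{i+j}=0\ \text{ if }i+j\geq n.
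\]
By the PBW theorem,
\begin{equation}\label{grL}
\gr L=U(\fs_-)U(\fa)v_\Lambda .
\end{equation}
In $\gr L$ the vector $v_\Lambda$ is killed by all $X_j(r)$, $r\geq0$. So
$U(\fa)v_\Lambda$ is a quotient of the \emph{Verma module} of $\fa$,
\[
\M=U(\fa)\Big/\sum_{j,\ r\geq0}U(\fa)X_j(r),
\]
whose generator we denote by $v_0$. If $t$ counts charge and $q$ counts minus
the degree, then
\begin{equation}\label{PBW}
\ch\M=\prod_{j=1}^{n-1}\prod_{r\geq1}(1-t^jq^r)^{-1}.
\end{equation}

\section{Quasi-particles and their relations}\label{s3}

Set $X_j(z)=\sum_rX_j(r)z^{-r}$ and $\delta(z)=\sum_rz^r$. In $\fa$ we have
\begin{equation}\label{fields}
[X_i(z),X_j(w)]=\delta(\omega^jw/z)X_{i+j}(w)-\delta(\omega^iz/w)X_{i+j}(z).
\end{equation}
The same holds in $\hsl_n$, with an additional derivative of
$\delta(\omega^jw/z)$ when $i+j=n$. In both algebras the commutator is
annihilated by
\[
P_{ij}(z,w)=\frac{(1-\omega^jw/z)(1-\omega^iz/w)}{(1-\omega^j)(1-\omega^i)} .
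\]
For a partition $D$ with parts less than $n$ we may therefore define, on
highest weight modules,
\[
X_D(z)=\Big(\prod_{u<u'}P_{D_uD_{u'}}(w_u,w_{u'})\;
X_{D_1}(w_1)X_{D_2}(w_2)\cdots\Big)\Big|_{w_1=w_2=\dots=z},
\]
with $X_\emptyset(z)=1$. The coefficients $X_D(r)$ are the
\emph{quasi-particles} of type $D$ and charge $|D|$. The operator induced by
$X_D(r)$ on $\gr L$ is the quasi-particle $X_D(r)$ of $\fa$. For $n=2$,
$X_{(1^p)}$ is a multiple of the field $X^{(p)}$ of \cite{MP}, \cite{KP}.

The next proposition extends the $\hsl_2$ relations of \cite{MP}.

\begin{pro}\label{rel}
Let $L$ be a standard module of level $k$. If $D\not\subset T_{n,k}$, then
$X_D(z)=0$ on $\gr L$.
\end{pro}

\begin{proof}
Put $V^\pm(z)=\exp\big(-\sum_{\pm r>0,\,n\nmid r}B(r)z^{-r}/r\big)$. The module
$L(\Lambda_i)$ is irreducible under the Heisenberg subalgebra \cite{KKLW}. By
\eqref{comm} and the formula for $X_j(0)$, on this module
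\[
X_j(z)=\frac{\omega^{ij}}{1-\omega^{-j}}\,
\frac{V^-(\omega^jz)}{V^-(z)}\,\frac{V^+(\omega^jz)}{V^+(z)} .
\]
Normal ordering $X_j(z)X_{j'}(w)$ produces the factor
\[
\frac{(1-w/z)(1-\omega^{j'-j}w/z)}{(1-\omega^{j'}w/z)(1-\omega^{-j}w/z)},
\]
which vanishes at $w=z$.

Embed $L$ in $L(\Lambda_{i_1})\otimes\dots\otimes L(\Lambda_{i_k})$. By the
above, only those terms of $X_D(z)$ survive in which different parts of $D$ act
on different tensor factors. So $X_D(z)=0$ if $D$ has more than $k$ parts.
Otherwise, pad $D$ with zeros to length $k$. Then $X_D(z)$ is a nonzero
multiple of
\[
V^-(z)^{-1}\Big(\sum_{\sigma\in S_k}\bigotimes_{a=1}^k
\omega^{i_aD_{\sigma(a)}}V^-(\omega^{D_{\sigma(a)}}z)V^+(\omega^{D_{\sigma(a)}}z)
\Big)V^+(z)^{-1},
\]
where the outer factors act diagonally. Let $D'$ be the partition formed by the
residues of $D_1-v,\dots,D_k-v$ in $\{0,\dots,n-1\}$. Comparing the formulas for
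$D$ and $D'$ gives
\[
X_D(z)=\mathrm{const}\cdot\frac{V^-(\omega^vz)}{V^-(z)}\,X_{D'}(\omega^vz)\,
\frac{V^+(\omega^vz)}{V^+(z)} .
\]
Choose $(u,v)\in D\setminus T_{n,k}$. Since $v<n$ and $\gcd(n,k)=1$, we have
$nu+kv>nk$. At most $k-u$ of the $D_a$ are less than $v$, so
$|D'|\leq|D|-kv+n(k-u)<|D|$. The operators $V^\pm$ preserve the filtration, and
the claim follows.
\end{proof}

\begin{lem}\label{vac}
In $\gr L(k\Lambda_0)$ we have $X_j(r)v_\Lambda=0$ for $r\geq-j$.
\end{lem}

\begin{proof}
Let $1\leq r\leq j$. The root vector $E_{i,i-r}$ kills $v_\Lambda$ unless its
root involves $\alpha_0$, and this happens for exactly $r$ values of $i$. By
the Vandermonde determinant, $X_j(-r)v_\Lambda$ is a linear combination of
$X_0(-r)v_\Lambda,\dots,X_{r-1}(-r)v_\Lambda$. These lie in $L_{(j-1)}$.
\end{proof}

\section{Functionals on the Verma module}\label{s4}

A \emph{$j$-string} with base $w$ is the sequence
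$w,\omega w,\dots,\omega^{j-1}w$. Let $\mathcal S_p$ be the space of functions
\[
\Phi=\frac{G(z_1,\dots,z_p)}{\prod_{i\neq i'}(z_{i'}-\omega z_i)},
\]
where $G$ is a symmetric polynomial with the following property. For
$1\leq j<n$, the polynomial $G(w,\dots,\omega^{j-1}w,z_1,\dots,z_{p-j})$ is
divisible by
\begin{equation}\label{div}
w^{j(j-1)+1}\prod_{i=1}^{p-j}\Big((z_i-\omega^{-1}w)^{2\delta_{j,n-1}}
\prod_{v=1}^{j-1}(z_i-\omega^vw)(z_i-\omega^{v-1}w)\Big).
\end{equation}
To take the \emph{residue} of $\Phi$ along some disjoint strings of variables,
multiply by $1-\omega z/z'$ for each pair $z,z'$ of consecutive variables in a
string, and then substitute the strings. We denote the result by
$\Phi_{j_1,\dots,j_s}(w_1,\dots,w_s)$. It also depends on the remaining
variables.

\begin{lem}\label{dual}
Each $\Phi\in\mathcal S_p$ defines a functional $\varphi$ on $\M$, supported in
charge $p$, such that $\varphi(X_{j_1}(w_1)\cdots X_{j_s}(w_s)v_0)$ is the
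expansion of $\Phi_{j_1,\dots,j_s}$ in $|w_1|\gg\dots\gg|w_s|$ whenever
$\sum j_a=p$.
\end{lem}

\begin{proof}
Let $\Phi\cdot X_j(w)$ be the expansion of $\Phi_j(w)$ at $w=\infty$. Its
coefficients lie in $\mathcal S_{p-j}$, because the conditions \eqref{div}
survive taking coefficients in the other variables and multiplying by symmetric
polynomials.

By \eqref{div}, the only poles of $\Phi_{1,j}(z,w)$ that involve both $z$ and
$w$ are simple poles at $z=\omega^jw$ and $w=\omega z$, and for $j=n-1$ there
are none. Multiplying by $1-\omega^jw/z$, respectively $1-\omega z/w$, and
substituting gives $\Phi_{j+1}(w)$, respectively $\Phi_{j+1}(z)$. The
difference of the two expansions of $\Phi_{1,j}$ therefore gives
\eqref{fields} for $i=1$.

The $X_1(r)$ generate $\fa$: for $j+1<n$ and any $m$, the coefficient of
$X_{j+1}(m)$ in $[X_1(r),X_j(m-r)]$ is nonzero for $r=0$ or $r=1$. By the
Jacobi identity, $\bigoplus_p\mathcal S_p$ is thus a right $\fa$-module. For
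$\Phi\in\mathcal S_j$, \eqref{div} gives $\Phi_j(w)\in w\C[w]$, so
$\Phi\cdot X_j(r)=0$ for $r\geq0$. Hence
$\varphi(uv_0)=\Phi\cdot u\in\mathcal S_0=\C$ is well defined.
\end{proof}

We call a finite set $T$ of boxes a \emph{triangle} if $(1,n)\notin T$ and
$T=\{b:d(b)<\gamma\}$ for some $\gamma$ and some $\alpha,\beta>0$ with
$\alpha/\beta$ irrational. Such a pair $(\alpha,\beta)$ is \emph{adapted} to
$T$. In this section and the next, $T$ is any triangle, and $d,U,Q,A$ refer to
an adapted pair.

Let $Q^-$ be defined like $Q$, using
$U^-=\one_{(0,\alpha]}-\one_{(\beta,\alpha+\beta]}$. Then
\begin{equation}\label{euler}
Q(D,E)-Q^-(D,E)=[E\neq\emptyset]-c(E\setminus D).
\end{equation}
Indeed, the left side is
$\sum_{b\in E}\sum_{e\in\{0,1\}^2}(-1)^{e_1+e_2}[b-e\in D]$. With $D$ replaced
by the set of all boxes, this sum is $[E\neq\emptyset]$. The difference of the
two sums is the number of boxes of $E\setminus D$, minus the number of adjacent
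pairs, plus the number of $2\times2$ squares. This is $c(E\setminus D)$.

Fix a sequence $\mathbf D=(D^1,\dots,D^s)$ satisfying \eqref{S2}, of total
charge $p$. Choose sufficiently small numbers $\varepsilon_D>0$ which strictly
decrease along $\prec$. Give the box $b$ of $D^l$ the \emph{label}
$d(b)+\varepsilon_{D^l}$, and call $d(b)$ the \emph{depth} of this label. All
labels lie in the interval $(0,(n-1)\beta)$.

Let $g$ be a polynomial in $s$ variables, symmetric in those that belong to
equal $D^l$. For an arrangement $\ell=(\ell_1,\dots,\ell_p)$ of the multiset of
labels, let $g_\ell$ be the value of $g$ on the variables $z_i$ that carry the
labels of the $s$ boxes $(1,1)$. With indeterminates $x,y$, put
\begin{equation}\label{G}
G=\sum_\ell g_\ell\,z_1\cdots z_p\,
\frac{\prod\limits_{\ell_j<\ell_i+\alpha}(z_j-xz_i)
\prod\limits_{\ell_j<\ell_i+\beta}(z_j-yz_i)
\prod\limits_{\ell_j\geq\ell_i+\alpha+\beta}(z_j-xyz_i)}
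{\prod\limits_{\ell_j<\ell_i}(z_j-z_i)},
\end{equation}
all products being over pairs $i\neq j$. Each numerator is symmetric in the
variables with equal labels, so $G$ is a symmetric polynomial. In a given term,
the ordered pair $(i,j)$ contributes the degree $1+U(\ell_j-\ell_i)$.

\begin{lem}\label{inS}
At $(x,y)=(1,\omega)$, the polynomial $G$ satisfies \eqref{div}.
\end{lem}

\begin{proof}
Keep $x,y$ generic. A term which does not vanish at
$(z_1,z_2,z_3)=(z,yz,xyz)$ must have $\ell_2\geq\ell_1+\beta$,
$\ell_3\geq\ell_2+\alpha$ and $\ell_3<\ell_1+\alpha+\beta$, which is
impossible. So $G$ vanishes there, and likewise at $(z,xz,xyz)$. It also
vanishes at $(z,yz,\dots,y^{n-1}z)$, since no two labels differ by
$(n-1)\beta$ or more.

Hence $G(w,\dots,y^{j-1}w,z_1,\dots)$ is divisible by the distinct linear forms
$z_i-xy^vw$ and $z_i-x^{-1}y^{v-1}w$, $1\leq v<j$. For $j=n-1$ it is also
divisible by $z_i-y^{n-1}w$ and $z_i-y^{-1}w$.

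In a nonvanishing term, the labels $\ell_1,\dots,\ell_j$ along the string
increase by at least $\beta$ at each step. The order of the term at $w=0$ is at
least $j(j-1)+\sum_{i,i'\leq j}U(\ell_{i'}-\ell_i)$. For fixed $i<j$,
\[
\sum_{i'>i}U(\ell_{i'}-\ell_i)
=-\#\{i'>i:\alpha\leq\ell_{i'}-\ell_i<\alpha+\beta\}\geq-1 .
\]
As $U(0)=1$, the order is at least $j(j-1)+1$. Now specialize $x$ and $y$.
\end{proof}

Let $\varphi_{\mathbf D,g}$ be the resulting functional. Let $\mathbf E$ be any
sequence of nonempty partitions with parts less than $n$, of total charge $p$.
An arrangement of the labels on the boxes of $\mathbf E$ is \emph{increasing}
if, within each partition, the label grows by at least $\alpha$ from $(u,v)$ to
$(u+1,v)$ and by at least $\beta$ from $(u,v)$ to $(u,v+1)$.

We order multisets of partitions as follows. Put $\mathbf E>\mathbf D$ if the
sum of $d$ over all boxes is smaller for $\mathbf E$. If the sums are equal,
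compare the $\prec$-decreasing rearrangements lexicographically.

\begin{lem}\label{labels}
If $\mathbf E$ has an increasing arrangement, then all its members lie in $T$
and $\mathbf E\geq\mathbf D$. The only increasing arrangement on $\mathbf D$ is
the original one.
\end{lem}

\begin{proof}
The label placed on a box $b$ has depth at least $d(b)$. So $b\in T$, and the
sum of $d$ over $\mathbf E$ is at most that over $\mathbf D$.

Suppose the sums are equal. Then every box carries the label of a copy of
itself, and the $\varepsilon$-part of the label weakly increases with $u$ and
$v$. Let $D$ be the largest member of $\mathbf D$, of multiplicity $m$. The
labels with $\varepsilon$-part $\varepsilon_D$ can only lie in the $m$ members
of $\mathbf E$ whose box $(1,1)$ carries $\varepsilon_D$. Each box of $D$
provides $m$ such labels, so these $m$ members all contain $D$. If one of them
is larger than $D$, then $\mathbf E>\mathbf D$. Otherwise they are copies of
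$D$ with their original labels. Remove them and use induction. The same
argument gives the last assertion.
\end{proof}

\begin{lem}\label{eval}
Let $\Psi=\varphi_{\mathbf D,g}(X_{E^1}(z_1)X_{E^2}(z_2)\cdots v_0)$.
\begin{itemize}
\item[(a)] If $\mathbf E$ has no increasing arrangement, then $\Psi=0$.
\item[(b)] If $\mathbf E=\mathbf D$, then
\[
\Psi=g(z_1,\dots,z_s)\,h\prod_{l=1}^s z_l^{\,Q(D^l,D^l)+\sum_{l'>l}A(D^l,D^{l'})},
\]
where $h$ is a power series in the $z_{l'}/z_l$, $l<l'$, with nonzero constant
term.
\end{itemize}
\end{lem}

\begin{proof}
Number the parts of the members of $\mathbf E$ by an index $a$. Let $j_a$ be
their lengths, and write $(a,v)$ for the $v$th box of part $a$. The factors
$P_{ij}$ clear the poles of $\Phi_{j_1,j_2,\dots}$ and equal $1$ on the
diagonal. So $\Psi$ is the expansion of $\Phi_{j_1,j_2,\dots}$ after setting
$w_a=z_l$ for all parts $a$ of $E^l$. We compute this by deforming.

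Substitute $z_{(a,v)}=y^{v-1}w_a$ in \eqref{G}. The surviving terms are those
whose labels grow by at least $\beta$ along each part. Let $Z$ be the product
of $w_{a'}-xw_a$ over all pairs of boxes $(a,v)$, $(a',v+1)$ with $a\neq a'$.
For such a pair, a surviving term contains at least one of the factors
\begin{equation}\label{two}
z_{(a',v+1)}-xyz_{(a,v)},\qquad z_{(a',v)}-xz_{(a,v)} .
\end{equation}
Indeed, if the second is absent, then
$\ell_{(a',v+1)}\geq\ell_{(a',v)}+\beta\geq\ell_{(a,v)}+\alpha+\beta$. Both
factors are proportional to $w_{a'}-xw_a$. So $Z$ divides the numerator of each
term, and $G'=G/Z$ is a polynomial in the $w_a$, $x^{\pm1}$, $y^{\pm1}$.

At $(x,y)=(1,\omega)$, the factors of $Z$ are, up to nonzero constants, exactly
those factors of the denominator of $\Phi_{j_1,j_2,\dots}$ that vanish when two
of the $w_a$ coincide. This uses $j_a<n$. Thus $\Psi$ is the value of $G'$
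divided by a product of nonzero linear forms. The value of $G'$ is the limit,
as $(x,y)\to(1,\omega)$, of its value at the point where $w_a=x^{u-1}z_l$ for
the $u$th part of $E^l$. For generic $x,y$ the denominators in \eqref{G} do not
vanish at this point, so we may work term by term.

Let $a,a'$ be consecutive parts of one partition, so that $j_{a'}\leq j_a$ and
$w_{a'}=xw_a$. A term contributes only if it has no more factors
$w_{a'}-xw_a$ than $Z$ has. This means that $z_{(a',v)}-xz_{(a,v)}$ is absent
for $v=j_{a'}$, and that exactly one factor in \eqref{two} is present for each
$v<j_{a'}$. If $z_{(a',v+1)}-xz_{(a,v+1)}$ is absent, then
$\ell_{(a',v+1)}\geq\ell_{(a,v)}+\alpha+\beta$. The first factor in \eqref{two}
is then present, so the second is absent. By downward induction,
$\ell_{(a',v)}\geq\ell_{(a,v)}+\alpha$ for all $v$. Hence only increasing
arrangements contribute, which proves (a).

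In case (b), Lemma \ref{labels} leaves a single term. We first check that the
factors coming from one partition $D^l$ have a finite nonzero limit. Those that
vanish at $(1,\omega)$ are of two kinds.
\begin{itemize}
\item Two boxes with the same $v$ give one factor $z_j-xz_i$ in the numerator
and one factor $z_j-z_i$ in the denominator.
\item Two boxes $(u,v)$, $(u',v+1)$ with $u\neq u'$ give one factor of $Z$ and
one factor in the numerator. The latter is $z_j-yz_i$ if $u'<u$, and
$z_j-xyz_i$ if $u'>u$.
\end{itemize}
For $u'=u+1$ the two factors of the second kind cancel identically. Every other
listed factor has a simple zero at $x=1$. So the limit is finite and nonzero.
After division by the denominator of $\Phi$, an ordered pair of boxes has degree
$U(\ell_j-\ell_i)$. Hence $D^l$ contributes a nonzero multiple of
$z_l^{Q(D^l,D^l)}$.

Two partitions $D^l,D^{l'}$ with $l<l'$ contribute a ratio of products of forms
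$z_l-\lambda z_{l'}$, $\lambda\neq0$. Its degree is $2Q(D^l,D^l)$ if
$D^l=D^{l'}$. Otherwise $\varepsilon_{D^l}>\varepsilon_{D^{l'}}$, and the degree
is $Q(D^{l'},D^l)+Q^-(D^l,D^{l'})$. By \eqref{euler}, it equals
$A(D^l,D^{l'})$ in both cases. Expanding in $|z_l|\gg|z_{l'}|$ gives (b).
\end{proof}

\section{Quasi-particle bases of quotients of the Verma module}\label{s5}

Let $J_T\subset\M$ be the submodule generated by all $X_D(r)\M$ with
$D\not\subset T$, and put $\M_T=\M/J_T$. Call
$X_{D^1}(j_1)\cdots X_{D^s}(j_s)v_0$ \emph{admissible} if
\eqref{S2}--\eqref{S4} hold with $n_\Lambda(D)=Q(D,D)$. Equivalently,
\[
-j_l=Q(D^l,D^l)+\sum_{l'>l}A(D^l,D^{l'})+\nu_l,
\]
where $\nu_l\geq0$, and $\nu_l\geq\nu_{l+1}$ whenever $D^l=D^{l+1}$. The
generating function of the admissible vectors is therefore the series $H_T$ of
\eqref{H}.

\begin{pro}\label{LI}
The admissible vectors are linearly independent in $\M_T$.
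\end{pro}

\begin{proof}
By Lemmas \ref{labels} and \ref{eval}(a), every $\varphi_{\mathbf D,g}$ vanishes
on $J_T$ and on all monomials of type $\mathbf E<\mathbf D$. Consider a
nontrivial relation in charge $p$. Let $\mathbf D$ be the largest type that
occurs, and let $\nu$ be lexicographically smallest among the vectors of this
type that occur. Let $g$ be the product of monomial symmetric polynomials with
lexicographically largest term $z^\nu$. By Lemma \ref{eval}(b),
$\varphi_{\mathbf D,g}$ is nonzero on the vector $(\mathbf D,\nu)$ and vanishes
on $(\mathbf D,\nu')$ for $\nu'>\nu$. This is a contradiction.
\end{proof}

To compare different slopes, let $H^{(R)}_T$ be the sum \eqref{H} restricted to
$\sum m_D\leq R$, with the additional factor $(q)_R/(q)_{R-\sum m_D}$. It tends
to $H_T$ as $R\to\infty$. Put $N_b=\sum_{D\ni b}m_D$. The next lemma identifies
$H^{(R)}_T$, for $T=T_{n,k}$, with the series of \cite{HJO}. The equality of
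its two right sides is essentially \cite[Lemma 3.1]{HLO}.

\begin{lem}\label{three}
We have
\begin{align}
H_T^{(R)}&=\sum_{(N_b)}t^{\sum N_b}q^{\sum U(d(b')-d(b))N_bN_{b'}}
\frac{(q)_R}{(q)_{R-N_{1,1}}}\prod_{(u,v)\in T}
\frac{(q)_{N_{u,v}-N_{u+1,v+1}}}{(q)_{N_{u,v}-N_{u+1,v}}(q)_{N_{u,v}-N_{u,v+1}}}
\label{HJO}\\
&=\sum_{D^1,\dots,D^R\subset T}t^{\sum|D^a|}\,
q^{\sum_{a,a'}Q(D^a,D^{a'})+\sum_{a<a'}c(D^a\setminus D^{a'})}.\label{tuples}
\end{align}
In \eqref{HJO} the integers $0\leq N_b\leq R$ are weakly decreasing in $u$ and
$v$ and vanish outside $T$. In \eqref{tuples} empty partitions are allowed.
\end{lem}

\begin{proof}
Represent each partition by its boundary path, running by right and down steps
from $(0,M)$ to $(M,0)$ for a large $M$. Then $c(E\setminus D)$ is the number of
common vertices at which $E$ goes right and $D$ goes down. Moreover $D\prec E$
exactly when this happens at the first vertex where the two paths separate.

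Fix the numbers $N_b$ for a family of $R$ paths. They determine, for each vertex
$\xi$, the number $a_\xi$ of paths through $\xi$ and the number $e_\xi$ of those
that leave to the right. With $N_{u,0}=N_{0,v}=R$, we have
$a_{(u,v)}=N_{u,v}-N_{u+1,v+1}$, and the edge multiplicities are the differences
of adjacent $N_b$. So the quotient of $q$-factorials in \eqref{HJO} equals
$\prod_\xi\genfrac{[}{]}{0pt}{}{a_\xi}{e_\xi}_q$.

We expand this product in two ways, visiting the vertices in the order of the
paths. For numbered paths, the Gaussian binomial at $\xi$ counts the choices of
the $e_\xi$ paths, with a factor $q$ for each pair $a<a'$ in which $a$ goes right
and $a'$ goes down. This gives \eqref{tuples}.

Alternatively, group the paths through $\xi$ by their initial segments $\pi$,
with multiplicities $m_\pi$. The $q$-Vandermonde identity reads
\[
\genfrac{[}{]}{0pt}{}{a_\xi}{e_\xi}_q=\sum_{\sum e_\pi=e_\xi}
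q^{\sum_{\pi'\prec\pi}e_\pi(m_{\pi'}-e_{\pi'})}
\prod_\pi\genfrac{[}{]}{0pt}{}{m_\pi}{e_\pi}_q .
\]
The binomials on the right multiply to $(q)_R/\prod_D(q)_{m_D}$, where now
$m_\emptyset=R-N_{1,1}$ is included. A pair of paths $D\prec E$ contributes $q$
at each vertex where $E$ goes right and $D$ goes down, except the first. This
gives the exponent $\sum_{D\prec E}(c(E\setminus D)-1)m_Dm_E$, and hence
$H_T^{(R)}$.
\end{proof}

\begin{lem}\label{slope}
The series $H_T$ does not depend on the adapted pair. If $T$ contains all boxes
with $u\leq p$ and $v<n$, then $H_T$ and $\ch\M$ have the same coefficient of
$t^p$.
\end{lem}

\begin{proof}
Let $O=\C[[X,Y]]$. Consider the punctual Quot scheme of submodules
$K\subset O^R$ of colength $p$. Identify the box $b=(u,v)$ of the $a$th summand
with the monomial $X^{u-1}Y^{v-1}e_a$, and give it the weight
$\ell(b)=d(b)+\varepsilon_a$. Assume the weights are generic and
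$|\varepsilon_a-\varepsilon_{a'}|<\alpha+\beta$. The monomials that are not
lowest-weight terms of elements of $K$ form a tuple $(D^1,\dots,D^R)$.

We use the following facts from \cite[Section 3]{NY}. The Quot scheme is the
central fibre of the map from the smooth moduli space of framed sheaves to the
Uhlenbeck space, and our weights contract the latter. Hence the set of $K$ with
a given tuple is a Bia{\l}ynicki-Birula cell. It is an affine space, whose
dimension is the number of positive weights in the tangent character
\[
W^*V+z^{-\alpha-\beta}V^*W-(1-z^{-\alpha})(1-z^{-\beta})V^*V,\qquad
V=\sum_bz^{\ell(b)},\quad W=\sum_az^{\varepsilon_a}.
\]
The second summand has no positive weights. Therefore
\begin{equation}\label{codim}
Rp-\dim=\#\{(a,b):\ell(b)\leq\varepsilon_a\}
+\sum_{b,b'}U^-\big(\ell(b')-\ell(b)\big).
\end{equation}

Let $I_T\subset O$ be the ideal spanned by the monomials outside $T$. Take
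$(\alpha,\beta)$ adapted to $T$, and take
$\varepsilon_1<\dots<\varepsilon_R$ very small. Then $I_TO^R$ is spanned by all
monomials above a certain weight. So the locus $\{K\supset I_TO^R\}$ is the
union of the cells with all $D^a\subset T$. In \eqref{codim}, an index $a$
contributes $Q^-(D^a,D^a)+[D^a\neq\emptyset]$, and a pair $a<a'$ contributes
\[
Q(D^a,D^{a'})+Q^-(D^{a'},D^a)+[D^a\neq\emptyset].
\]
By \eqref{euler}, the total is the exponent of $q$ in \eqref{tuples}. Thus the
coefficient of $t^p$ in $H^{(R)}_T$ is determined by the virtual Poincar\'e
polynomial of a locus that depends only on $T$, $R$ and $p$. This proves the
first assertion.

Under the second hypothesis, the locus is $\{K\supset Y^{n-1}O^R\}$. Compute it
with weights such that $\alpha\ll\varepsilon_{a+1}-\varepsilon_a\ll\beta$. It is
the union of the cells in which all parts are less than $n$. Suppose that $D^a$
has $\lambda_a>0$ parts. In \eqref{codim}, its boxes contribute
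$1+(R-a)\lambda_a$ to the first term and $\lambda_a-1$ to the second. Pairs of
boxes from different partitions contribute nothing. The resulting generating
function is $\prod_{r=1}^R\prod_{j<n}(1-t^jq^r)^{-1}$. Let $R\to\infty$ and
compare with \eqref{PBW}.
\end{proof}

\begin{thm}\label{verma}
For every triangle $T$ and every adapted pair, the admissible vectors form a
basis of $\M_T$. In particular, $\ch\M_T=H_T$.
\end{thm}

\begin{proof}
For irrational $\theta>0$ let
$T_\theta=\{(u,v):v<n,\ u-1<\theta(n-v)\}$. This is the largest triangle to
which $(1,\theta)$ is adapted. Let $\theta$ increase from $\beta/\alpha$ to
infinity. The triangle $T_\theta$ grows at a discrete set of rational values
$\theta_0$, and eventually contains any box with $v<n$. For $\theta$ slightly
larger than $\theta_0$, the pair $(1,\theta)$ is adapted to the triangles on
both sides of $\theta_0$. We obtain a chain
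$T=T^0\subset T^1\subset T^2\subset\cdots$ in which consecutive triangles have a
common adapted pair.

Use this common pair for $T^i$ and $T^{i+1}$. The admissible vectors for
$T^{i+1}$ that are not admissible for $T^i$ lie in $J_{T^i}$. By Proposition
\ref{LI} they are independent modulo $J_{T^{i+1}}$. Hence, coefficientwise,
\[
\ch\M_{T^{i+1}}-\ch\M_{T^i}\geq H_{T^{i+1}}-H_{T^i}.
\]
By Lemma \ref{slope}, $H_{T^i}$ is the same series in the two inequalities in
which it appears. So $\ch\M_{T^i}-H_{T^i}$ weakly increases with $i$. It is
nonnegative for $i=0$ by Proposition \ref{LI}. In any fixed charge it vanishes
for large $i$, by Lemma \ref{slope}. Hence $\ch\M_T=H_T$.
\end{proof}

Each degree of $\M$ is finite-dimensional. So the theorem also shows that
$H_T(1,q)$ and $H_T(q,q)$ are well-defined power series with constant term $1$.

\section{Quasi-particle bases of standard modules}\label{s6}

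From now on $T=T_{n,k}$. This is a triangle, and every pair $(\alpha,\beta)$
with irrational ratio close enough to $(n,k)$ is adapted to it. Such a
perturbation does not change $Q$ or $A$ on $T$. Indeed, for $b,b'\in T$ and
$(\alpha,\beta)=(n,k)$, coprimality shows that $d(b')-d(b)$ equals $0$, $n$,
$k$ or $n+k$ only if $b'-b$ equals $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$,
respectively.

\begin{thm}\label{main}
Let $n,k\geq2$ be coprime.
\begin{itemize}
\item[(a)] The vectors \eqref{S} satisfying \eqref{S1}--\eqref{S4} with
$n_\Lambda(D)=Q(D,D)$ span every standard $\hsl_n$-module of level $k$.
\item[(b)] For $\Lambda=\Lambda_{\bal}$ and for $\Lambda=k\Lambda_0$, with
$n_\Lambda$ as in \eqref{weights}, the vectors \eqref{S} satisfying
\eqref{S1}--\eqref{S4} form a basis of $L(\Lambda)$.
\item[(c)] The character of $\gr L(\Lambda)$ by charge and degree is
$F\cdot H_T(t,q)$ for $\Lambda_{\bal}$, and $F\cdot H_T(tq,q)$ for $k\Lambda_0$.
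\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{rel}, $U(\fa)v_\Lambda\subset\gr L(\Lambda)$ is a quotient
of $\M_T$. By Theorem \ref{verma} and \eqref{grL}, the symbols of the vectors in
(a) span $\gr L(\Lambda)$. This proves (a).

The map $X_j(r)\mapsto\omega^{-j(j-1)/2}X_j(r-j)$ is an automorphism of $\fa$.
It sends $X_D(r)$ to a nonzero multiple of $X_D(r-|D|)$. By Lemma \ref{vac} and
Proposition \ref{rel}, the module $U(\fa)v_{k\Lambda_0}$ twisted by this
automorphism is again a quotient of $\M_T$. Hence the vectors with
$n_\Lambda(D)=Q(D,D)+|D|$ span $L(k\Lambda_0)$.

The two spanning sets in (b) have generating functions $F\cdot H_T(1,q)$ and
$F\cdot H_T(q,q)$. By \eqref{RR}, which is established in the next section,
these equal the characters \eqref{product}. So both sets are bases. Their
symbols are then bases of $\gr L(\Lambda)$, which gives (c).
\end{proof}

\section{The Rogers-Ramanujan-type identities}\label{s7}

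The map $(u,v)\mapsto nk-nu-kv$ identifies $T$ with the set of gaps of the
semigroup generated by $n$ and $k$. Under this map \eqref{HJO} becomes the
series denoted by $N_{n,k;R}(q,t)$ in \cite{HJO}, \cite{HLO}, which is symmetric
in $n$ and $k$. Identity \eqref{RR} for $a=0$ is therefore
\cite[Corollary 1.2]{HLO}.

\begin{thm}\label{vacuum}
Identity \eqref{RR} holds for $a=1$.
\end{thm}

We start, as \cite{HLO} does, from the compositional rational shuffle theorem,
but we use a different specialization. It leads to a sum of Rosso-Jones type
\cite{RJ}. That limits of such sums are $W$-algebra characters was shown in
\cite{Ka}.

\begin{proof}
Both sides of \eqref{RR} are symmetric in $n$ and $k$, so assume $k<n$. Write
$\doteq$ for equality up to a sign and a power of $q$. We use plethystic
notation in an alphabet $\mathbb X$, and three known results.

(i) Let $\mathcal P_R$ be the set of lattice paths from $(0,0)$ to $(kR,nR)$
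that stay weakly above the diagonal and pass through all points $(ik,in)$. They
are concatenations of $R$ Dyck paths. In \cite[Section 3]{HLO} it is shown,
term by term, that the statistic $\mathrm{dinv}$ of the concatenation is the
exponent in the expansion of $H_T^{(R)}$ over $R$-tuples, plus
$(\kappa-1)\binom R2$. The area is $R|T|-\sum|D^a|$. Hence
\[
\sum_{\pi\in\mathcal P_R}q^{\mathrm{dinv}(\pi)}t^{\mathrm{area}(\pi)}
\doteq t^{R|T|}H_T^{(R)}(1/t,q).
\]

(ii) Let $\mathsf Q_{a,b}$ be the operators of \cite{BGLX}. Let
$f\mapsto\hat f$ be the algebra homomorphism that sends
$\frac{qt}{qt-1}h_j[\mathbb X(1-qt)/qt]$ to $\mathsf Q_{jk,jn}$. The
compositional shuffle theorem was conjectured in \cite{BGLX} and proved in
\cite{Me}. For the composition $(1^R)$, its $e_{nR}$-coefficient states that the
sum in (i) equals $\pm\langle\hat f\cdot1,e_{nR}\rangle$, where
\[
f=q^{-\binom R2}(q)_R\,h_R[\mathbb X/(1-q)].
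\]

(iii) Put $\bar s_\mu=s_\mu[\mathbb X/(1-q)]$. By
\cite[Theorems I.2 and I.6]{GLWX}, at $t=1/q$
\[
\mathsf Q_{jk,jn}\bar s_\mu=(q^j-1)\,q^{(j^2kn+jk+jn-j)/2}
\sum_iq^{jk(\mu_i-i)}\bar s_{\mu+jn\epsilon_i},
\]
where $\epsilon_i$ is the $i$th unit vector.

Set $t=1/q$. The generators in (ii) then specialize to $-p_j$. Let $\ct(\mu)$ be
the sum of the contents of $\mu$, and put
$\mathsf T\bar s_\mu=q^{k\ct(\mu)/n}\bar s_\mu$. By the Murnaghan-Nakayama rule,
(iii) says that
\[
\hat p_j=(1-q^j)\,q^{j(n-1)/2}\;\mathsf T\,p_{jn}[\mathbb X/(1-q)]\,\mathsf T^{-1}.
\]
Also $\langle\bar s_\mu,e_{|\mu|}\rangle=q^{\ct(\mu)}s_\mu(1,q,q^2,\dots)$. So
(i) and (ii) give
\[
\frac{H_T^{(R)}(q,q)}{(q)_R}\doteq
\sum_\mu\langle h_R[p_n],s_\mu\rangle\,q^{\kappa\ct(\mu)/n}s_\mu(1,q,q^2,\dots).
\]

The series $\sum_Rh_R[p_n]z^{nR}$ is the product of the $n$ series
$\sum_rh_r\omega^{ir}z^r$, so only $\mu$ with at most $n$ rows occur. In $n$
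variables, $h_R[p_n]=\sum_\gamma s_{n\gamma}$, summed over
$\gamma\in\Z_{\geq0}^n$ with $|\gamma|=R$ and with the usual straightening. Put
$l=\mu+(n-1,\dots,1,0)$. Then $\ct(\mu)-\frac12\sum l_i^2$ depends only on $n$
and $R$. Up to a factor independent of $\mu$, the Jacobi-Trudi formula gives
$s_\mu(1,q,\dots)=\det(q^{l_i(n-j)})/\prod_i(q)_{l_i}$.

Let $n$ divide $R$, and write $\gamma=(R/n,\dots,R/n)+\eta$ with $\eta$ in the
root lattice of $\mathfrak{sl}_n$. With $\rho$ the Weyl vector, we obtain
\[
\frac{H_T^{(R)}(q,q)}{(q)_R}\doteq\sum_{\eta}\sum_{w\in S_n}\sgn(w)\,
\frac{q^{\frac{\kappa}{2n}(|\rho+n\eta|^2-|\rho|^2)+|\rho|^2-(\rho+n\eta,\,w\rho)}}
{\prod_{i=1}^n(q)_{R+n\eta_i+n-i}},
\]
where $\eta_i\geq-R/n$. The exponent is a positive definite quadratic function
of $\eta$. So the right side converges coefficientwise as $R\to\infty$. By the
Macdonald identity of type $A_{n-1}^{(1)}$, its limit is
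\[
\frac{(q^\kappa;q^\kappa)_\infty^{n-1}}{(q)_\infty^{n}}
\prod_{1\leq i<j\leq n}(q^{j-i},q^{\kappa-j+i};q^\kappa)_\infty .
\]
For large $R$ both sides are power series with constant term $1$, so $\doteq$ is
an equality. Thus $F\cdot H_T(q,q)$ is the product \eqref{product} for
$k\Lambda_0$, as required.
\end{proof}

\section{Other highest weights}\label{s8}

Theorem \ref{main} gives bases for two highest weights at each level coprime to
$n$, and hence for their images under diagram automorphisms. For the other
weights it gives only a spanning set, and we have not treated levels with
$\gcd(n,k)>1$. In these two respects \cite{KP} remains more complete for $n=2$.

There is a natural candidate for an intermediate family. Let
$\lambda=\{b\in T:d(b)<\gamma\}$ for some $\gamma$, and pad $\lambda$ with zeros
to length $k$. We expect \eqref{S1}--\eqref{S4} to define a basis of
$L(\Lambda)$ for
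\[
\Lambda=\sum_{u=1}^k\Lambda_{\lambda_u},\qquad
n_\Lambda(D)=Q(D,D)+|D\setminus\lambda| .
\]
For $n=2$ this is \cite[Theorem 6.2]{KP} at odd level. The cases
$\lambda=\emptyset$ and $\lambda=T$ are Theorem \ref{main}(b), up to a diagram
automorphism. The general case would imply all of \cite[Conjecture 1.8]{HJO}. We
have not proved it.

\end{document}
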